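\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{Th}{Theorem}[subsection]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{exa}[Th]{Example}

\newcommand{\tf}{\widetilde{f}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Mullineux involution and the exchange of rows and columns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that Xu's algorithm, and hence that of Mullineux, computes the
Mullineux involution for every $e>1$. Starting from Kleshchev's description of the
involution by good nodes, we write a partition as a word with one letter for each column,
and we move empty rows through this word. Each move is a crystal isomorphism involving
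only two letters, and the passage of one row is one step of Xu's algorithm.
\end{abstract}

\noindent 2020 \textit{Mathematics Subject Classification}: 20C08, 05E10.

\section{Introduction}

In characteristic $p>0$, the simple modules $D^\lambda$ of the symmetric group
$\mathfrak{S}_n$ are indexed by the $p$-regular partitions of $n$. Tensoring with the sign
representation permutes these modules, and so defines an involution $m_p$ of the indexing
set. The Hecke algebra of type $A$ at a primitive $e$th root of unity gives in the same way
an involution $m_e$ of the $e$-regular partitions, for any integer $e>1$. This is the
\emph{Mullineux involution}. Its analogue in the semisimple case is the conjugation of
partitions, but $m_e$ is much harder to describe.

In 1979, Mullineux \cite{Mu} proposed an algorithm for $m_p$, based on the removal of rims.
Kleshchev \cite{K} derived a quite different description from his branching rules, in terms
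of good nodes, and this was extended to Hecke algebras in \cite{LLT,Br}. The remaining
problem was to show that the two descriptions agree. It was solved by Ford and Kleshchev
\cite{FK}, and shorter solutions were found by Bessenrodt and Olsson \cite{BO} and by Xu
\cite{Xu2}, who had previously recast Mullineux's algorithm in a simpler form $X_e$
\cite{Xu1}. Brundan and Kujawa \cite{BK} avoided the branching rules by using the
representation theory of the supergroup $GL(n|n)$; see \cite{DLZ} for the quantum case.
More recently, Fayers \cite{F} expressed $m_e$ through regularisation maps, and Jacon
\cite{J} obtained a new proof of the equality $X_e=m_e$ from affine Hecke algebras,
Ariki--Koike algebras and isomorphisms between crystals of bipartitions.

Our purpose is to give a simpler proof of this equality, for all $e>1$ (Theorem~\ref{main}).
As in \cite{FK,BO,Xu2,J}, we start from Kleshchev's description of $m_e$. It is the only
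result that we use without proof. The argument runs as follows.
\begin{enumerate}
\item A partition is written as a word made of $N$ letters standing for empty rows,
followed by $N$ letters standing for its columns. Good nodes can be read on this word.
\item A row letter can be exchanged with the column letter that follows it, in a way that
commutes with the crystal operators. This is a verification on two letters.
\item Move all the rows past all the columns. For the empty partition, this has the same
effect as renaming rows as columns and columns as rows, an operation which changes the sign
of the residues. By Kleshchev's theorem, for any $e$-regular $\lambda$, the rows therefore
come out with the lengths of the columns of $m_e(\lambda)$.
\item On its way through the columns, a row picks up exactly the nodes removed by one step
of Xu's algorithm.
\end{enumerate}
In particular, we never have to locate a good node with respect to a rim, and we need
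neither symbols, nor multipartitions, nor supergroups.

Several of the ingredients are known. The exchange in the second point is Serganova's odd
reflection, on which \cite{BK} is based, and Kujawa \cite{Ku} showed that odd reflections
are crystal isomorphisms. The exchange is also the combinatorial $R$-matrix of the vector
crystal and its dual (see for instance \cite{Sh}). The fourth point is, up to conjugation,
the description of Xu's step given in \cite[\S 6]{BK}. Reading a partition column by column
goes back to the path model of \cite{MM}, and the idea of viewing Xu's step as a crystal
isomorphism is that of \cite{J}. What we add is the word of the first point and the symmetry
argument of the third, which replace the supergroup theory of \cite{BK} and the level two
crystals of \cite{J}. The known ingredients are short enough to be proved again here.

Section~2 fixes the notation and states Kleshchev's theorem. Section~3 deals with the first
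two points above, and Section~4 with the third. In Section~5, we prove Xu's theorem and
deduce Mullineux's original rule from it.

\section{The Mullineux involution}

This section contains the background that we need. From now on $e>1$ is a fixed integer, and
the symbol $\equiv$ denotes congruence modulo $e$.

\subsection{Partitions and good nodes}\label{good}

We identify a partition $\lambda=(\lambda_1\geq\lambda_2\geq\cdots)$ with its set of
\emph{nodes} $\{(a,b)\mid a\geq 1,\ 1\leq b\leq\lambda_a\}$, the first row being drawn at the
top. Its \emph{rank} $|\lambda|$ is the number of nodes, and $\lambda'_k$ is the length of its
$k$th column. We say that $\lambda$ is \emph{$e$-regular} if no positive part occurs $e$ times
or more, that is, if $\lambda'_k-\lambda'_{k+1}<e$ for all $k\geq 1$. The \emph{residue} of a
pair $(a,b)$ is the class of $b-a$ in $\Z/e\Z$. A node is \emph{addable} (resp.\
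\emph{removable}) if adding it to $\lambda$ (resp.\ removing it from $\lambda$) gives a
partition.

To \emph{reduce} a sequence of signs is to delete adjacent pairs $+-$ as long as possible.
This is the usual matching of brackets, so the surviving signs do not depend on the order of
the deletions. They form a sequence $-\cdots-+\cdots+$.

Let $i\in\Z/e\Z$. List the addable and removable nodes of $\lambda$ of residue $i$ from top to
bottom (equivalently, from right to left), and write $+$ for an addable node and $-$ for a
removable one. This is the \emph{$i$-signature} of $\lambda$. The leftmost $+$ which survives
the reduction marks the \emph{good addable $i$-node}, and $\tf_i\lambda$ is the partition
obtained by adding this node. If no $+$ survives, we put $\tf_i\lambda=0$. All the maps
considered below send $0$ to $0$.

\subsection{Kleshchev's theorem}

Let $q\in\mathbb{C}$ be a primitive $e$th root of unity. The Hecke algebra $H_n(q)$ has
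generators $T_1,\ldots,T_{n-1}$, which satisfy the braid relations and $(T_k-q)(T_k+1)=0$. Its
simple modules $D^\lambda$ are indexed by the $e$-regular partitions of $n$. Twisting
$D^\lambda$ by the involution $T_k\mapsto -qT_k^{-1}$ gives $D^{m_e(\lambda)}$, and this
defines $m_e$. The following theorem is due to Kleshchev \cite{K} for symmetric groups in
characteristic $e$, and is proved in \cite{LLT,Br} for Hecke algebras. We state it as in
\cite[\S 2.3]{JL}.

\begin{Th}\label{kle}
Let $\lambda$ be an $e$-regular partition of $n$. There are $i_1,\ldots,i_n\in\Z/e\Z$ such that
$\lambda=\tf_{i_n}\cdots\tf_{i_1}\emptyset$, and for any such sequence we have
$$m_e(\lambda)=\tf_{-i_n}\cdots\tf_{-i_1}\emptyset .$$
\end{Th}

\section{Crystal isomorphisms on words}

We now introduce a set of words on which the operators $\tf_i$ also act, and we study three
maps which are compatible with this action.

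\subsection{Words}

Our alphabet consists of \emph{row letters} $R_a$ and \emph{column letters} $C_a$, for
$a\in\Z$. One should think of $R_a$ as a row whose next node would lie on the diagonal of
content $a$, and of $C_a$ as a column whose last node lies on that diagonal.

\begin{Def}
Let $i\in\Z/e\Z$. The \emph{$i$-sign} of a letter is given by the table
$$\begin{array}{c|cc}
 & a\equiv i & a\equiv i+1\\ \hline
R_a & + & -\\
C_a & - & +
\end{array}$$
and a letter has no $i$-sign in the other cases. The \emph{$i$-signature} of a word $w$ is the
sequence of the $i$-signs of its letters. Reduce it and take the letter which carries the
leftmost surviving $+$. The word $\tf_iw$ is obtained by changing this letter according to
$$R_a\mapsto R_{a+1},\qquad C_a\mapsto C_{a-1}.$$
If no $+$ survives, we put $\tf_iw=0$.
\end{Def}

Let $\omega$ be the map on words which replaces each $R_a$ by $C_{1-a}$ and each $C_a$ by
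$R_{1-a}$, keeping the order of the letters. By the table, the $i$-sign of a letter is the
$(-i)$-sign of its image. Moreover $\omega$ interchanges the two changes of letters displayed
above. Hence
\begin{equation}\label{omega}
\tf_i\,\omega=\omega\,\tf_{-i}.
\end{equation}

\subsection{The word of a partition}

Fix a positive integer $N$. For $s\in\Z$ and a partition $\lambda$ with $\lambda_1\leq N$, we
put
$$\mathbf{C}^s(\lambda):=C_{s+N-\lambda'_N}\cdots C_{s+2-\lambda'_2}\,C_{s+1-\lambda'_1},
\qquad W(\lambda):=R_1R_2\cdots R_N\,\mathbf{C}^0(\lambda).$$

\begin{Prop}\label{word}
If $\lambda_1<N$, then $\tf_iW(\lambda)=W(\tf_i\lambda)$ for all $i\in\Z/e\Z$.
\end{Prop}

\begin{proof}
In a factor of the form $R_aR_{a+1}$, $R_aC_a$ or $C_{a+1}C_a$, the first letter has sign $+$
if and only if the second has sign $-$, and then the two signs cancel. As $\lambda'_N=0$, the
word $W(\lambda)$ begins with $R_1\cdots R_NC_N$. In this way we delete every sign carried by
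a row letter, except a possible $-$ on $R_1$, and we also delete a possible $-$ on the letter
of column $N$.

The letter of column $k$ has sign $+$ when $(\lambda'_k+1,k)$ has residue $i$, and sign $-$
when $(\lambda'_k,k)$ has residue $i$. The node $(\lambda'_1+1,1)$ is always addable. Now let
$1\leq k<N$. If $\lambda'_k>\lambda'_{k+1}$, then column $k+1$ has an addable node and column
$k$ has a removable node. If $\lambda'_k=\lambda'_{k+1}$, neither of these nodes exists. But
the two columns then give a factor $C_{a+1}C_a$, so the corresponding signs are both absent or
cancel each other.

What remains is the $i$-signature of $\lambda$, possibly preceded by a $-$, which cannot cancel
any $+$. Finally, adding a node to a column lowers the index of its letter by one.
\end{proof}

\subsection{Exchanging a row and a column}

\begin{Def}
The \emph{exchange} is the map defined on the words $R_aC_b$ by
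$$\sigma(R_aC_b):=\begin{cases}
C_b\,R_a & \text{if } a\not\equiv b,\\
C_{b-1}R_{a-1} & \text{if } a\equiv b.
\end{cases}$$
\end{Def}

The operators $\tf_i$ do not change the type (row or column) of any letter. It therefore makes
sense to ask whether they commute with the exchange performed at two given consecutive
positions. The answer is the following special case of a result of Kujawa \cite{Ku}.

\begin{Prop}\label{exch}
For any words $u$ and $v$, the map $u\,R_aC_b\,v\mapsto u\,\sigma(R_aC_b)\,v$ commutes with all
the operators $\tf_i$.
\end{Prop}

\begin{proof}
Put $w=R_aC_b$. We first show that $w$ and $\sigma w$ have the same reduced $i$-signature, and
that $\sigma\tf_iw=\tf_i\sigma w$.
\begin{itemize}
\item If $a\equiv b\equiv i+1$, both signatures are $-+$, and
$$\sigma\tf_iw=\sigma(R_aC_{b-1})=C_{b-1}R_a=\tf_i(C_{b-1}R_{a-1})=\tf_i\sigma w.$$
\item If $a\equiv b\not\equiv i+1$, each of the two signatures is $+-$ or empty. Both reduce to
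the empty sequence, and $\tf_i$ sends both words to $0$.
\item If $a\equiv i$ and $b\equiv i+1$, both signatures are $++$, and
$$\sigma\tf_iw=\sigma(R_{a+1}C_b)=C_{b-1}R_a=\tf_i(C_bR_a)=\tf_i\sigma w.$$
\item In the remaining cases $a\not\equiv b$, so $\sigma$ only swaps the letters, and the
signature is $--$ or has at most one sign. There is something to check only when it is a
single $+$. Then $\tf_i$ changes the same letter in both words. The new index of this letter
is congruent to $i$ or $i+1$, and the index of the other letter is not, so $\sigma$ again only
swaps the letters.
\end{itemize}
Now reduce the signatures of $uwv$ and $u(\sigma w)v$, beginning with the middle factor. This
first stage gives the same sequence for both words. The signs $+$ left in the middle factor can
then only be deleted from right to left, so if one of them survives, the leftmost one does.
Consequently, either $\tf_i$ sends both words to $0$, or it changes the same letter of $u$ or
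$v$ in both, or it acts in both on the middle factor as it would on this factor alone. The
proposition follows.
\end{proof}

\section{The algorithm}

We describe here what happens when a row letter is moved through the columns of a partition,
and we deduce a way to compute $m_e$.

\subsection{Sweeping a partition}

\begin{Def}
Let $\lambda$ be a partition. Start with a counter $x=0$ and visit the columns of $\lambda$
from right to left. At column $k$:
\begin{itemize}
\item if $x+\lambda'_k\equiv 0$, do nothing;
\item otherwise, delete the bottom node of the column and increase $x$ by one.
\end{itemize}
We call this the \emph{sweep} of $\lambda$. We write $J(\lambda)$ for the set of remaining
nodes, and $j(\lambda)=|\lambda|-|J(\lambda)|$ for the final value of the counter.
\end{Def}

The sweep may start at any column $N\geq\lambda_1$, since the empty columns are visited with
$x=0$ and nothing happens there.

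\begin{Prop}\label{reg}
The set $J(\lambda)$ is a partition, and it is $e$-regular if $\lambda$ is.
\end{Prop}

\begin{proof}
The difference $\lambda'_k-\lambda'_{k+1}$ changes by at most one. Let $x$ be the counter on
arrival at column $k+1$. If the difference is $0$ and column $k+1$ is not shortened, then
$x+\lambda'_k=x+\lambda'_{k+1}\equiv 0$, so column $k$ is not shortened either. If the
difference is $e-1$ and column $k+1$ is shortened, then
$(x+1)+\lambda'_k\equiv x+\lambda'_{k+1}\not\equiv 0$, so column $k$ is shortened too. Thus a
difference cannot pass from $0$ to $-1$, nor from $e-1$ to $e$.
\end{proof}

\begin{Prop}\label{pass}
Let $\lambda_1\leq N$ and $s\in\Z$. Moving the row letter to the right by $N$ successive
exchanges transforms
$$R_{s+N}\,\mathbf{C}^s(\lambda)\qquad\text{into}\qquad
\mathbf{C}^{s-1}(J(\lambda))\,R_{s+j(\lambda)}.$$
\end{Prop}

\begin{proof}
We claim that the row letter is $R_{s+k+x}$ when it reaches column $k$, where $x$ is the
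counter of the sweep at that moment. This holds for $k=N$. The indices in
$R_{s+k+x}C_{s+k-\lambda'_k}$ are congruent if and only if $x+\lambda'_k\equiv 0$, so the
exchange gives
$$\begin{cases}
C_{(s-1)+k-\lambda'_k}\;R_{s+(k-1)+x} & \text{if } x+\lambda'_k\equiv 0,\\
C_{(s-1)+k-(\lambda'_k-1)}\;R_{s+(k-1)+(x+1)} & \text{otherwise.}
\end{cases}$$
This is the rule of the sweep, and we conclude by descending induction on $k$.
\end{proof}

\subsection{Computing the involution}

\begin{Th}\label{cols}
Let $\lambda$ be an $e$-regular partition and let $\mu=m_e(\lambda)$. Then
$\mu'_l=j(J^{l-1}(\lambda))$ for all $l\geq 1$.
\end{Th}

\begin{proof}
Let $n=|\lambda|$ and take any $N>n$. Consider the words made of $N$ row letters followed by
$N$ column letters. Let $S$ be the map which moves the row letters one after the other through
all the column letters, starting with the rightmost row letter. It is a composition of $N^2$
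exchanges at fixed positions, so it commutes with the $\tf_i$ by Proposition~\ref{exch}.

Put $j_l=j(J^{l-1}(\lambda))$. Proposition~\ref{pass}, applied with $s=0,-1,\ldots,1-N$, and
the definition of $\omega$ give respectively
\begin{align}
SW(\lambda)&=\mathbf{C}^{-N}(J^N(\lambda))\;R_{1-N+j_N}\cdots R_{-1+j_2}\,R_{j_1},
\label{left}\\
\omega W(\mu)&=\mathbf{C}^{-N}(\emptyset)\;R_{1-N+\mu'_N}\cdots R_{-1+\mu'_2}\,R_{\mu'_1}.
\label{right}
\end{align}
These formulas also hold for the empty partition, where they show that
$SW(\emptyset)=\omega W(\emptyset)$. Write $\lambda=\tf_{i_n}\cdots\tf_{i_1}\emptyset$, so that
$\mu=\tf_{-i_n}\cdots\tf_{-i_1}\emptyset$ by Theorem~\ref{kle}. All the partitions on these two
paths have rank less than $N$. By Proposition~\ref{word} and \eqref{omega}, we get
$$SW(\lambda)=\tf_{i_n}\cdots\tf_{i_1}\,SW(\emptyset)
=\tf_{i_n}\cdots\tf_{i_1}\,\omega W(\emptyset)
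=\omega\,\tf_{-i_n}\cdots\tf_{-i_1}W(\emptyset)=\omega W(\mu).$$
Comparing \eqref{left} with \eqref{right} gives $\mu'_l=j_l$ for $l\leq N$, and $N$ is as large
as we wish.
\end{proof}

\begin{exa}
Let $e=3$, $\lambda=(3)$ and $N=4$. The four row letters cross the columns as follows:
$$\begin{array}{rcl}
W(\lambda)&=&R_1R_2R_3R_4\;C_4C_2C_1C_0\\
&\mapsto&R_1R_2R_3\;C_3C_2C_1C_{-1}\;R_2\\
&\mapsto&R_1R_2\;C_2C_1C_0C_{-1}\;R_0R_2\\
&\mapsto&R_1\;C_1C_0C_{-1}C_{-2}\;R_{-2}R_0R_2\\
&\mapsto&C_0C_{-1}C_{-2}C_{-3}\;R_{-3}R_{-2}R_0R_2.
\end{array}$$
The last word is the image under $\omega$ of $R_1R_2R_3R_4\,C_4C_3C_1C_{-1}=W((2,1))$, and
indeed $m_3((3))=(2,1)$.
\end{exa}

\section{Xu's algorithm}

It remains to recognise the sweep in the algorithms of Xu and Mullineux. The operators $\tf_i$
play no further role.

\subsection{The algorithm}

We follow the presentation of \cite[\S 6.1]{J}. Let $\lambda$ be a nonempty $e$-regular
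partition with $r$ rows. Its \emph{rim} consists of the nodes $(a,b)\in\lambda$ such that
$(a+1,b+1)\notin\lambda$. Collect the nodes of the rim row by row from the top, and from right
to left in each row, with the following rule: whenever the number of nodes collected becomes a
multiple of $e$, skip the rest of the current row. The collected nodes form the
\emph{$e$-rim}. Let $z$ be their number.

The \emph{truncated $e$-rim} is obtained from the $e$-rim by discarding its leftmost node in
each row, except that nothing is discarded in row $r$ when $z\not\equiv 0$. Let
$\widetilde{\lambda}$ be what is left of $\lambda$ when the truncated $e$-rim is removed. Xu's
map is defined recursively: $X_e(\emptyset)=\emptyset$, and $X_e(\lambda)$ is
$X_e(\widetilde{\lambda})$ with a column of length $|\lambda|-|\widetilde{\lambda}|$ added.

\begin{Th}[Xu]\label{main}
For every $e>1$ and every $e$-regular partition $\lambda$, we have $X_e(\lambda)=m_e(\lambda)$.
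\end{Th}

The proof, given in the next subsection, also shows that the recursion is well defined.

\subsection{Relation with the sweep}

\begin{Prop}\label{rim}
For every nonempty $e$-regular partition $\lambda$, we have $\widetilde{\lambda}=J(\lambda)$.
\end{Prop}

\begin{proof}
We compare the two constructions row by row, from the top. Assume that, in the rows above row
$a$, the sweep deletes $x$ nodes and the $e$-rim has $x+a-1$ nodes. This holds for $a=1$. Let
$d\in\{0,\ldots,e-1\}$ be such that $x+a+d\equiv 0$.

The nodes that the sweep deletes in row $a$ lie in the $\lambda_a-\lambda_{a+1}$ columns of
length $a$. It reaches these columns with counter $x$, and shortens them until the counter is
$x+d$ or none of them is left. So it deletes the $t$ rightmost nodes of row $a$, where
$$t=\min(d,\lambda_a-\lambda_{a+1}).$$
On the other hand, the $e$-rim takes the $d+1$ rightmost nodes of the rim in row $a$, or all of
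them if there are fewer.
\begin{itemize}
\item If $a<r$, the rim has $\lambda_a-\lambda_{a+1}+1$ nodes in row $a$. The $e$-rim takes
$t+1$ of them and the truncated $e$-rim takes $t$. Our assumption then holds for row $a+1$.
\item If $a=r$, the whole row lies in the rim. If $\lambda_r>d$, the $e$-rim takes $d+1=t+1$
nodes and $z\equiv 0$. If $\lambda_r\leq d$, it takes $\lambda_r=t$ nodes and $z\not\equiv 0$.
In both cases the truncated $e$-rim takes $t$ nodes.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\lambda\neq\emptyset$. By Propositions~\ref{rim} and~\ref{reg}, the partition
$\widetilde{\lambda}=J(\lambda)$ is $e$-regular. Apply Theorem~\ref{cols} to $\lambda$ and to
$J(\lambda)$. We see that the first column of $m_e(\lambda)$ has length
$j(\lambda)=|\lambda|-|\widetilde{\lambda}|$, which is therefore positive, and that the other
columns are those of $m_e(\widetilde{\lambda})$. Thus $m_e$ satisfies the recursion which
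defines $X_e$.
\end{proof}

\begin{exa}
Take $e=3$ and $\lambda=(8,5,3,3)$, as in \cite{J}. From right to left, the columns have
lengths $1,1,1,2,2,4,4,4$, and $x+\lambda'_k$ takes the values $1,2,3,4,5,8,9,9$. Five columns
are shortened and $J(\lambda)=(6,3,3,2)$. The successive sweeps delete $5,5,3,1,1,1,1,1,1$
nodes, whence $m_3(\lambda)=(9,3,3,2,2)$.
\end{exa}

\subsection{Relation with Mullineux's algorithm}

The equivalence of the two algorithms is due to Xu \cite{Xu1}. With the sweep it takes only a
few lines. For a nonempty $e$-regular partition $\lambda$, let $I(\lambda)$ be obtained by
removing the $e$-rim. Write $z(\lambda)$ and $r(\lambda)$ for the numbers $z$ and $r$ above,
and put $\varepsilon(\lambda)=0$ if $z(\lambda)\equiv 0$ and $\varepsilon(\lambda)=1$
otherwise. The \emph{Mullineux symbol} of $\lambda$ is the list of the pairs $(z,r)$ attached
to the nonempty partitions among $\lambda,I(\lambda),I^2(\lambda),\ldots$ Mullineux's
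conjecture states that the symbol of $m_e(\lambda)$ is obtained by replacing each pair $(z,r)$
by $(z,z-r+\varepsilon)$. This follows by iterating the next result.

\begin{Cor}
Let $\lambda$ be a nonempty $e$-regular partition and let $\mu=m_e(\lambda)$. Then $I(\lambda)$
is $e$-regular and
$$I(\mu)=m_e(I(\lambda)),\qquad z(\mu)=z(\lambda),\qquad
r(\mu)=z(\lambda)-r(\lambda)+\varepsilon(\lambda).$$
\end{Cor}

\begin{proof}
Let $\partial$ denote the removal of the first column; it preserves $e$-regularity. By the
proof of Proposition~\ref{rim}, the $e$-rim has one more node than the truncated $e$-rim in
each row, except in the last row when $\varepsilon(\lambda)=1$, where both remove the whole
row. Hence $I=\partial J$ and $j(\lambda)=z(\lambda)-r(\lambda)+\varepsilon(\lambda)$. As
$r(\mu)=\mu'_1=j(\lambda)$, we have the third formula.

The sweep visits the first column last, so $\partial J=J\partial$. Theorem~\ref{cols} gives
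$m_eJ=\partial m_e$, and since $m_e$ is an involution, we also have $Jm_e=m_e\partial$.
Therefore
$$m_eI=m_e\partial J=Jm_eJ=J\partial m_e=Im_e.$$
This is the first formula, and the second follows by comparing ranks.
\end{proof}

\begin{Rem}
We also recover the fact, proved in \cite{Mu}, that the symbol determines the partition. Indeed
$I(\lambda)=J(\partial\lambda)$, so $m_e(\partial\lambda)$ is $m_e(I(\lambda))$ with a column of
length $z(\lambda)-r(\lambda)$ added. Thus $I(\lambda)$, $z(\lambda)$ and $r(\lambda)$ determine
$\partial\lambda$, and then $\lambda$.
\end{Rem}

\end{document}
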